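\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Nscr}{\mathscr{N}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\wA}{\widetilde{A}}
\newcommand{\wB}{\widetilde{B}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}

\begin{document}

\title[The sharp twisting threshold]{The Sharp Twisting Threshold for
Minimal Surfaces in Quasi-Fuchsian 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

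\begin{abstract}
Let $\gamma$ be a closed geodesic of complex length $l+i\theta$ in a
quasi-Fuchsian $3$-manifold $M$. We find a constant $a_*\approx5.99$ such that,
if $\gamma$ is short and $|\theta|/l\ge a_*$, then $M$ contains a stable
incompressible minimal surface on each side of $\gamma$. The constant is optimal
in every genus: below it, $M$ may contain only one closed embedded minimal
surface. If $|\theta|/l\ge4\pi$, no assumption on the length or on the genus is
needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a quasi-Fuchsian group isomorphic to the fundamental group of a
closed orientable surface $\Sigma$ of genus $g\ge2$. The manifold
$M=\H^3/\Gamma$ is diffeomorphic to $\Sigma\times\R$ and has compact convex
core. We call a closed connected embedded incompressible surface in $M$ a
\emph{fiber}. Every fiber is isotopic to $\Sigma\times\{0\}$. Closed geodesics
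are assumed primitive, and their complex lengths $l+i\theta$ are normalized by
$l>0$ and $|\theta|\le\pi$.

There is always a minimal fiber \cite{SY,SU,FHS}, and it is unique if its
principal curvatures lie in $(-1,1)$ \cite{Uh}. B.~Wang \cite{Wa} proposed a
criterion for non-uniqueness: if $\gamma$ is a closed geodesic with
$\theta/l\gg1$, then every fiber in $M\setminus\gamma$ is isotopic there to a
minimal surface, of least area among the minimal surfaces in its class. The area
comparison in \cite{Wa} actually requires a lower bound for $|\theta|/\sqrt l$.
Huang and Wang \cite{HW} made it explicit, under the assumptions $l<0.0182$ and
$|\theta|/\sqrt l>(3\pi^2)^{1/4}$, which force $|\theta|/l>17$. Following ideas
of Hass \cite{Ha}, Farre and Vargas Pallete \cite{FV} showed that area minimizers
stay away from $\gamma$ if $\theta^2\ge l/K$ and $l$ is small in terms of $K$.
All of these arguments need $|\theta|/l\to\infty$ as $l\to0$.

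We show that a fixed bound on $|\theta|/l$ suffices, and we determine the best
one. For $a>0$ and $y,\rho\ge0$, put $x=\sqrt{1+4y^2}$ and
\begin{equation}\label{eq:Psi}
 G_a(y)=\frac{\sqrt{(a^2+1)x-(a^2-1)}}{\sqrt2\,x}\,,\qquad
 \Psi_a(\rho)=2\int_0^{\pi/2}G_a\Big(\frac{\sinh2\rho}{2\cos\beta}\Big)\,d\beta\,.
\end{equation}
Let $a_*$ be the unique number with $\max_\rho\Psi_{a_*}(\rho)=2\pi$. Numerical
quadrature gives $a_*\approx5.99$. The proofs use only $5<a_*<10$, which is
checked in Lemma \ref{lem:Psi}.

\begin{theorem}\label{thm:main}
There are a universal constant $l_0>0$ and constants $l(g)>0$ with the following
property. Let $M$ be a quasi-Fuchsian $3$-manifold of genus $g$, and let
$\gamma\subset M$ be a closed geodesic whose complex length satisfies one of
\begin{enumerate}
\item $|\theta|/l\ge4\pi$;
\item $|\theta|/l\ge a_*+l$ and $l\le l_0$;
\item $|\theta|/l\ge a_*$ and $l\le l(g)$.
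\end{enumerate}
Then $\gamma$ is simple, and every fiber $S\subset M\setminus\gamma$ is isotopic
in $M\setminus\gamma$ to a stable minimal surface $T$ which has least area among
the minimal surfaces in this isotopy class. In case {\rm(i)}, $T$ has least area
among all surfaces in the class. In particular, $M$ contains two distinct stable
minimal fibers, one on each side of $\gamma$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $g\ge2$ and every $a\in(0,a_*)$ there are quasi-Fuchsian $3$-manifolds
$M_n$ of genus $g$ and simple closed geodesics $\gamma_n\subset M_n$, with
$l_n\to0$ and $\theta_n/l_n\to a$, such that each $M_n$ contains exactly one
closed embedded minimal surface.
\end{theorem}

Thus $a_*$ cannot be lowered in (ii) or (iii), even if one asks only for two
minimal surfaces. Case (i) alone covers the whole range of \cite{HW}. We do not
know whether $|\theta|/l\ge a_*$ suffices with no restriction on $l$. The two
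theorems place the best constant for that statement in $[a_*,4\pi]$.

As in \cite{Wa}, we minimize area in a metric deformed near $\gamma$, an idea of
Calegari and Gabai \cite{CG}. Case (i) is the area comparison of \cite{Wa,Ha},
carried out in a tube of fixed radius instead of the maximal tube. The sharp
constant has a different origin. A minimizer which comes within distance $\rho$
of $\gamma$ is nearly invariant under screw motions, and so turns through an
angle of about $\Psi_a(\rho)$ around $\gamma$, where $a=|\theta|/l$. An embedded
surface cannot turn through $2\pi$.

Section \ref{sec:tube} provides embedded tubes, and section \ref{sec:helicoid}
describes the minimal surfaces invariant under screw motions. Section
\ref{sec:shrink} sets up the minimization and gives the area comparison.
Theorems \ref{thm:main} and \ref{thm:sharp} are proved in sections
\ref{sec:proof} and \ref{sec:sharp}.

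\section{Tubes of twisted geodesics}\label{sec:tube}

After reversing the orientation if necessary, we assume $\theta>0$. Let
$\tau\in\Gamma$ represent $\gamma$. In Fermi coordinates about its axis the
metric is $dr^2+\cosh^2r\,dt^2+\sinh^2r\,d\phi^2$, and
$\tau(r,t,\phi)=(r,t+l,\phi+\theta)$. Hence
\begin{equation}\label{eq:disp}
 \cosh d(x,\tau^nx)=1+\cosh^2r\,(\cosh nl-1)+\sinh^2r\,(1-\cos n\theta)\,.
\end{equation}
Write $\Nscr_s=\{r\le s\}/\langle\tau\rangle$ and $f(r)=\sinh r\cosh r$. Then
$\Area(\partial\Nscr_s)=2\pi lf(s)$.

Two non-commuting elements of $\Gamma$ generate a convex cocompact free group.
The $\log3$ theorem of Culler and Shalen therefore applies.

\begin{theorem}[\cite{CS}]\label{thm:log3}
Two elements of $\Gamma$ which both move some point of $\H^3$ by less than
$\log3$ commute.
\end{theorem}

\begin{lemma}\label{lem:tube}
If \eqref{eq:disp} is less than $5/3$ for $r=R$ and some $n\ge1$, then $\Nscr_R$
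embeds in $M$. Such tubes about distinct geodesics are disjoint. The hypothesis
holds with $R=2/3$ whenever $\theta\ge4\pi l$.
\end{lemma}

\begin{proof}
We have $\cosh\log3=5/3$, and \eqref{eq:disp} increases with $r$. If two lifted
tubes meet, Theorem \ref{thm:log3} shows that their axes coincide. This proves
the first two statements. For the last, use $\sinh^2(2/3)<0.515$,
$l\le\theta/4\pi$ and the following upper bounds.
\[
\begin{array}{c|c|c|c}
 \theta & n & \cosh nl-1 & 1-\cos n\theta\\ \hline
 (0,\,1.8] & 1 & 0.011 & 1.228\\
 {[1.8,\,2.5]} & 3 & 0.184 & 0.654\\
 {[2.5,\,\pi]} & 2 & 0.128 & 0.717
\end{array}
\]
In each row \eqref{eq:disp} is less than $1.65$.
\end{proof}

\section{Helicoidal surfaces in $\H^3$}\label{sec:helicoid}

The surfaces of this section were studied by Ripoll \cite{Ri}; see also
\cite{GKRB}. We derive what we need by the reduction of Hsiang and Lawson
\cite{HL}.

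Fix $a>0$ and put $\psi=\phi-at$. In the coordinates $(r,t,\psi)$, the screw
motions of pitch $a$ are the translations in $t$. Their Killing field has length
$E(r)=(\cosh^2r+a^2\sinh^2r)^{1/2}$. A curve in the plane with polar coordinates
$(r,\psi)$ generates an invariant surface. The area of this surface per unit of
$t$ is the length of the curve in the \emph{orbit metric}
\begin{equation}\label{eq:orbit}
 E^2\,dr^2+f^2\,d\psi^2\,.
\end{equation}
So the mean curvature $H$ of the surface and the geodesic curvature $\kappa$ of
the curve satisfy $H=E\kappa$. For a unit speed curve, define the angle $\beta$
by $\dot r=\sin\beta/E$ and $\dot\psi=\cos\beta/f$. Since $E/f'=G_a(f)$, we get
\begin{equation}\label{eq:ode}
 \dot\beta=\frac{\dot\psi}{G_a(f)}+\kappa\,,\qquad
 \frac{d}{ds}(f\cos\beta)=-\kappa f\sin\beta\,.
\end{equation}

The geodesic whose closest point to the origin is $(\rho,0)$, $\rho>0$, is
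therefore given by $\psi=\pm\psi_\rho(r)$, where
\begin{equation}\label{eq:profile}
 \psi_\rho(r)=\int_0^{\arccos(f(\rho)/f(r))}
 G_a\big(f(\rho)/\cos\beta\big)\,d\beta\,.
\end{equation}
It generates a complete minimal surface $\Hcal_{a,\rho}$. Along the geodesic
$\psi$ is monotone, with total change $\Psi_a(\rho)$. Thus $\Hcal_{a,\rho}$ is
properly embedded when $\Psi_a(\rho)<2\pi$, and it is asymptotic to the spirals
$\psi=\pm\Psi_a(\rho)/2$. As $\rho\to0$ it tends to the helicoid
$\Hcal_{a,0}=\{\psi=\pm\pi/2\}$.

\begin{theorem}[\cite{Mo}]\label{thm:mori}
The helicoid $\Hcal_{a,0}$ is unstable if $a\ge\sqrt{105\pi}/8\approx2.27$.
\end{theorem}

From \eqref{eq:Psi}, for each $k\ge0$ and locally uniformly in $a$,
\begin{equation}\label{eq:G}
 |y^kG_a^{(k)}(y)|\le C_k(1+y)^{-1/2}\,.
\end{equation}
Hence $\Psi_a$ is continuous on $[0,\infty)$, smooth on $(0,\infty)$, and tends
to $0$ at infinity. Also $\Psi_a(0)=\pi$, and $\partial_a\Psi_a(\rho)>0$ for
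$\rho>0$.

\begin{lemma}\label{lem:Psi}
The number $a_*$ is well defined, $5<a_*<10$, and $\max\Psi_a<2\pi$ for $a<a_*$.
Fix $\rho_*>0$ with $\Psi_{a_*}(\rho_*)=2\pi$. There are $c,C>0$ such that, for
$a\in[a_*,4\pi]$ and $\rho$ near $\rho_*$,
\begin{equation}\label{eq:quad}
 \Psi_a(\rho)\ge2\pi+c(a-a_*)-C(\rho-\rho_*)^2\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $a\mapsto\max\Psi_a$ is continuous and non-decreasing, and it is
strictly increasing where it exceeds $\pi$. Maximizing over $x$ gives
$G_5^2\le26^2/192<4$, so $\max\Psi_5<2\pi$. If $\sinh2\rho=1$ and
$\beta\le\pi/3$, then $\sqrt2\le x\le\sqrt5$ and $G_{10}>3.2$. So
$\max\Psi_{10}>2\pi$. Finally, \eqref{eq:quad} follows from
$\Psi_{a_*}'(\rho_*)=0$ and $\partial_a\Psi_a>0$.
\end{proof}

\begin{lemma}\label{lem:jacobi}
If $\rho\ge1$, then $\Psi_a'(\rho)<0$, and $\Hcal_{a,\rho}$ carries no bounded
positive Jacobi field.
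\end{lemma}

\begin{proof}
We have $G_a'<0$ wherever $x\ge2$, and $\cosh2\rho>2$. So $\Psi_a'(\rho)<0$. By
\eqref{eq:profile}, $\partial_\rho\psi_\rho(r)$ is negative, and it stays away
from $0$ as $r\to\infty$. Varying $\rho$ gives a screw-invariant Jacobi field
$j$. It equals $1$ where $r=\rho$, and equals
$|\partial_\rho\psi_\rho|\,|\sin\beta|\,f/E$ elsewhere. Thus $j>0$, and
$j\to\infty$ as $r\to\infty$.

Let $v$ be a bounded positive Jacobi field. The supremum of $v/j$ is approached
in a region where $r$ is bounded. After applying screw motions and passing to a
limit, we may assume that it is attained. By the strong maximum principle $v/j$
is then a positive constant, which is impossible since $j$ is unbounded.
\end{proof}

\section{Shrinkwrapping}\label{sec:shrink}

We use two standard results. The first combines \cite{SY,SU,FHS,HS} with
\cite[Corollary 5.5]{Wal}.

\begin{theorem}\label{thm:exist}
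Let $Y$ be a compact orientable irreducible Riemannian $3$-manifold with mean
convex boundary which contains no closed one-sided surface. Let $S\subset Y$ be a
closed connected incompressible surface of positive genus. Then some map
homotopic to $S$ has least area. It is a smooth embedding isotopic to $S$, and
its image is either a component of $\partial Y$ or disjoint from $\partial Y$.
\end{theorem}

Submanifolds of $M$ contain no closed one-sided surfaces, since $M$ embeds in
$\R^3$. To apply the theorem we cut off the ends of $M$ along distant smooth
convex surfaces.

The second result is Schoen's curvature estimate \cite{Sc}, together with
elliptic regularity. In a region of bounded geometry, a complete two-sided stable
minimal surface is, near each of its points, a graph over a disk of definite
radius in the tangent plane, with bounds on all derivatives. We call such a graph
a \emph{sheet}. If two disjoint sheets in $\H^3$ are close enough, one is the
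normal graph over the other of a function $v>0$. This function solves a linear
elliptic equation, which tends to the Jacobi equation as $v\to0$. Harnack's
inequality gives universal constants $\delta_0$ and $C_1\ge1$ with
\begin{equation}\label{eq:harnack}
 |\nabla\log v|\le C_1\quad\text{wherever } v\le\delta_0\,.
\end{equation}

\begin{definition}\label{def:metric}
Fix a smooth convex function $\chi$ on $\R$ which is even about $-1$, has
$\chi'>0$ on $(-1,\infty)$, and equals $x$ for $x\ge0$. Let $0<w<\rho$, where
$\Nscr_\rho$ is embedded, and put $b(r)=\rho+w\chi((r-\rho)/w)$. Let
$X=M\setminus\{r<\rho-w\}$, with the metric
\[
 dr^2+\cosh^2b(r)\,dt^2+\sinh^2b(r)\,d\phi^2
\]
in $\Nscr_\rho$ and the hyperbolic metric elsewhere.
\end{definition}

We have $b\ge r$, $0\le b'\le1$ and $b''\ge0$. So this metric dominates the
hyperbolic one. In $\Nscr_\rho$ its curvature operator has the non-positive
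eigenvalues $-(\cosh b)''/\cosh b$, $-(\sinh b)''/\sinh b$ and $-(b')^2$. The
torus $\partial X$ is totally geodesic, and the double of $X$ is a smooth
complete manifold of non-positive curvature.

Push the fiber $S$ radially into $X$. Theorem \ref{thm:exist} gives a surface $T$
in the interior of $X$, isotopic to $S$ in $M\setminus\gamma$, which has least
area in its homotopy class in $X$. We call it the \emph{$(\rho,w)$-minimizer}. By
the Gauss equation its curvature is non-positive, and at most $-1$ outside
$\Nscr_\rho$. If $T$ misses $\{r<\rho\}$, it is a stable minimal surface for the
hyperbolic metric.

\begin{lemma}\label{lem:components}
Let $s>\rho$ be a regular value of $r|_T$ such that $\Nscr_s$ is embedded, and
let $A$ be a component of $T\cap\Nscr_s$.
\begin{enumerate}
\item $A$ is a disk, or an annulus whose boundary curves are homotopic in $M$ to
$\gamma^{\pm1}$.
\item $\Area(A)\le2\pi lf(s)$.
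\item If $A$ is a disk which meets $\Nscr_{s'}$, where $s'<s$, then
$\Area(A)\ge\pi(s-s')^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each component of the preimage of $\Nscr_s\cap X$ in the universal cover of $X$
is convex, so the distance to it is subharmonic on minimal surfaces. Hence a disk
in $T$ with boundary in $\Nscr_s$ lies in $\Nscr_s$. It follows that $\pi_1(A)$
injects into $\pi_1(T)=\Gamma$, with image in $\langle\tau\rangle$. Essential
simple curves on $T$ are primitive, and (i) follows.

The set $\Nscr_s\cap X$ is the product of a torus and an interval. So $A$ is
parallel in it to a subsurface of $\partial\Nscr_s$
\cite[Proposition 3.1]{Wal}. Replacing $A$ by this subsurface does not change the
homotopy class of $T$. This gives (ii).

In (iii), $A$ lifts to the universal cover of $T$, which has non-positive
curvature. Since $r$ is $1$-Lipschitz, the lift contains an intrinsic ball of
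radius $s-s'$.
\end{proof}

\begin{lemma}\label{lem:4pi}
Let $\delta=10^{-3}$. If $\theta\ge4\pi l$ and $\rho\le\delta$, then $T$ misses
$\Nscr_\delta$.
\end{lemma}

\begin{proof}
Suppose $p\in T\cap\Nscr_\delta$. Let $A_s$ be the component of $T\cap\Nscr_s$
containing $p$, and let $R$ be a regular value slightly less than $2/3$. The tube
$\Nscr_R$ is embedded by Lemma \ref{lem:tube}. There is $s_0\in[\delta,R]$ such
that, for regular values $s\in(\delta,R)$, $A_s$ is a disk if $s<s_0$ and an
annulus if $s>s_0$.

In the second case, $\phi$ changes by $\pm\theta$ modulo $2\pi$ along each
boundary curve. Since $\theta\le\pi$, we get
$\Length(\partial A_s)\ge2\theta\sinh s\ge2\theta s$. By Lemma
\ref{lem:components}(iii) and the coarea formula,
\[
 \Area(A_R)\ge\pi(s_0-\delta)^2+\theta(R^2-s_0^2)\ge\theta(R-\delta)^2>0.443\,\theta\,.
\]
On the other hand, Lemma \ref{lem:components}(ii) gives
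\[
 \Area(A_R)\le\pi l\sinh2R\le\tfrac14\theta\sinh\tfrac43<0.442\,\theta\,.
\]
This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In the four lemmas of this section, $a=\theta/l\in[a_*,4\pi]$ and $l$ is smaller
than a universal constant. The letters $c,C$ denote positive universal constants.
Put
\[
 \rho=\rho_*\,,\qquad w=l^{3/4}\,,\qquad \epsilon=1/(8C_1)\le1/8\,,
\]
and let $T$ be the $(\rho,w)$-minimizer. Choose a regular value $R$ of $r|_T$
within $1$ of $(1-\epsilon)\log(1/l)$. Since $le^R\le Cl^\epsilon$, Lemma
\ref{lem:tube} shows that $\Nscr_{R+1}$ is embedded.

In Lemmas \ref{lem:invariant}--\ref{lem:genus} we \emph{suppose that $T$ contains
a point $p$ with $r(p)<\rho$}. Let $A_s$ be the component of $T\cap\Nscr_s$
containing $p$. By Lemma \ref{lem:components}, for regular values
$s\in[\rho+2,\rho+3]$ the surface $A_s$ has area at most $Cl$, and so it is an
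annulus. Then $A_R$ is an annulus too. By the coarea formula we can choose
$s\in[\rho+2,\rho+3]$ with $\Length(\partial A_s)\le Cl$.

The preimage $\wT$ of $T$ in $\H^3$ is an embedded plane. We give it the metric
lifted from $X$. Let $\wA\subset\wT$ be the $\tau$-invariant strip covering
$A_R$, and let $\zeta\subset\wA$ be the line covering one component of
$\partial A_s$. In the deformed region, the formulas of section
\ref{sec:helicoid} hold with $E$ and $f$ evaluated at $b(r)$, except that the
first equation in \eqref{eq:ode} becomes
\begin{equation}\label{eq:ode2}
 \dot\beta=b'(r)\,\frac{\dot\psi}{G_a(f)}+\kappa\,.
\end{equation}

\begin{lemma}\label{lem:invariant}
The function $t$ has no critical points on $\wA$. Its level curves, regarded as
curves in the orbit metric, satisfy $|\kappa|\le l^{10}$.
\end{lemma}

\begin{proof}
Given $q\in\wA$, let $\lambda=w$ if $r(q)\le\rho+1$, and $\lambda=1$ otherwise.
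Use the coordinates
\[
 (x_1,x_2,x_3)=\lambda^{-1}\big(r-r(q),\ e^{r(q)}(\psi-\psi(q)),\
 e^{r(q)}(t-t(q))\big)\,.
\]
On a coordinate ball of definite radius, $\lambda^{-2}$ times the metric is
uniformly equivalent to the Euclidean metric. Its coefficients have bounded
derivatives of every order and do not depend on $x_3$. (Near $\partial X$, extend
the metric by doubling.) The map $\tau$ translates $x_3$ by
\[
 \eta=le^{r(q)}/\lambda\le Cl^\epsilon\,.
\]

Call $q$ \emph{good} if $\tau q$ lies in the sheet through $q$ at this scale.
The tangent plane at a good point makes an angle $O(\eta)$ with $\partial_3$.
After a rotation of $(x_1,x_2)$, the sheet is therefore a graph $x_2=u(x_1,x_3)$
over a square of definite size. The sheet and its image under $\tau$ are pieces
of the embedded surface $\wT$ with a common point. Hence $u$ is $\eta$-periodic
in $x_3$.

Consequently, at all points $q'$ of the sheet near $q$ we have
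$d_{\wT}(q',\tau q')\le Cle^{r(q')}$, which is much less than the scale at $q'$.
So the good points form an open and closed subset of $\wA$. The points of $\zeta$
are good, and therefore all points of $\wA$ are good.

An $\eta$-periodic function $v$ of one variable satisfies
$\|v'\|_\infty\le\eta^k\|v^{(k+1)}\|_\infty$. As all derivatives of $u$ are
bounded, we get $|\partial_3u|+|D\partial_3u|\le C_k\eta^k$ for every $k$. The
invariant surface generated by the level curve through $q$ is $x_2=u(x_1,0)$. At
$q$ its $2$-jet differs from that of the minimal sheet by at most $C_k\eta^k$. So
its mean curvature there is at most $C_k\eta^k/\lambda$. Now take
$k\ge11/\epsilon$.
\end{proof}

\begin{lemma}\label{lem:angle}
We have $a\le a_*+Cl^{3/2}$. Moreover, there are points $q,q'$ on different
boundary lines of $\wA$ whose distance in $\H^3$ is at most $Cl^{1/2}$.
\end{lemma}

\begin{proof}
Since $|\nabla t|\le1$, the coarea formula and Lemma \ref{lem:components} give
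\[
 \int_0^l\Length(\wA\cap\{t=t_0\})\,dt_0\le2\pi lf(R)\,.
\]
Choose $t_0$ so that the level set is transverse to $\partial\wA$ and has length
at most $Cl^{-2}$. Its length in the orbit metric is then at most $Cl^{-3}$. The
sheet through a suitable lift of $p$ meets this level set at a point with
$r\le\rho+Cl$. Let $\sigma$ be the component containing that point. It is not
closed, because $t$ has no extremum inside the strip. So $\sigma$ is an arc, with
endpoints $q,q'$ on $\{r=R\}$.

Let $m$ be the minimum of $b(r)$ on $\sigma$, so that $|m-\rho|\le Cw$. Orient
$\sigma$, say from $q$ to $q'$, so that $\beta=0$ at a minimum point. By
\eqref{eq:ode} and Lemma \ref{lem:invariant},
\begin{equation}\label{eq:clairaut}
 |f\cos\beta-f(m)|\le l^{10}\cdot Cl^{-2}\cdot Cl^{-3}=Cl^5
 \quad\text{on }\sigma\,.
\end{equation}
Thus $|\beta|<\pi/2$ and $\dot\psi>0$. From \eqref{eq:ode2} and $0\le b'\le1$ we
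get
\[
 \dot\psi\ge G_a(f)(\dot\beta-\kappa)\,,\qquad \dot\beta-\kappa\ge0\,.
\]
By \eqref{eq:G} and \eqref{eq:clairaut}, $G_a(f)$ differs from
$G_a(f(m)/\cos\beta)$ by at most $Cl^5$. Also $\int_\sigma|\kappa|\le Cl^7$. So
the total change $\Theta$ of $\psi$ along $\sigma$ satisfies
\[
 \Theta\ge\int_{\beta(q)}^{\beta(q')}G_a\big(f(m)/\cos\beta\big)\,d\beta-Cl^5\,.
\]
At the endpoints, $\beta(q)<0<\beta(q')$ and $\cos\beta\le Ce^{-2R}$. By
\eqref{eq:G}, extending the integral to $(-\pi/2,\pi/2)$ adds at most
$Ce^{-3R}\le Cl^2$. With \eqref{eq:quad} and $w^2=l^{3/2}$, we obtain
\begin{equation}\label{eq:Theta}
 \Theta\ge\Psi_a(m)-Cl^2\ge2\pi+c(a-a_*)-Cl^{3/2}\,.
\end{equation}

On the other hand, $\sigma$ is an embedded arc in the punctured disk
$\{t=t_0,\ 0<r\le R\}$, with both ends on the boundary circle. A lift of $\sigma$
to the universal cover is disjoint from its translate by $2\pi$, so the endpoints
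of these two arcs neither coincide nor interlace. Hence $\Theta<2\pi$. Together
with \eqref{eq:Theta}, this gives $a\le a_*+Cl^{3/2}$ and
\[
 d(q,q')\le(2\pi-\Theta)\sinh R\le Cl^{1/2}\,.
\]

Finally, $\sigma$ is almost radial at $q$, since $\cos\beta$ is small there. By
the description of the sheet at $q$ in Lemma \ref{lem:invariant}, the boundary
line of $\wA$ through $q$ is a periodic graph over $t$. It meets $\{t=t_0\}$ only
once, so $q'$ lies on the other boundary line.
\end{proof}

\begin{lemma}\label{lem:genus}
The length $l$ is bounded below by a positive constant depending only on $g$.
\end{lemma}

\begin{proof}
We write $C_g$ for constants depending only on $g$, and we assume that $l$ is
small in terms of $g$. The ball of radius $R-\rho$ about $q$ misses all the
deformed regions. The first two steps below take place in this ball.

\emph{Step 1. There is $h\in\Gamma\setminus\langle\tau\rangle$ with}
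\[
 d_{\wT}(q,hq)\le D:=2\epsilon\log(1/l)+C_g\,.
\]
The plane $\wT$ has non-positive curvature $K$. In Fermi coordinates about an
axis of $\tau$ in $\wT$, its metric is $dy^2+J^2dx^2$, with $J_{yy}=-KJ$ and
$J_y\ge0$ for $y\ge0$. We may assume $y(q)\ge0$. On the curve $y=y(q)$, a
fundamental arc for $\tau$ starting at $q$ has length at least
$d(q,\tau q)\ge cl^\epsilon$. Take an initial subarc of length
$cl^\epsilon\le1$, and let $U$ be the region which it sweeps out as $y$ increases
by $L$, where $cl^\epsilon\sinh L=4\pi g$. Then
$L\le\epsilon\log(1/l)+C_g$, and $U$ lies within distance $L+1$ of $q$.

Since $K\le-1$ on $U$, we have $\Area(U)\ge4\pi g$. By the Gauss--Bonnet theorem,
the part of $T$ where $K\le-1$ has area at most $4\pi(g-1)$. So the interior of
$U$ embeds in $\wT/\langle\tau\rangle$ but not in $T$. This gives $h$, with
$d_{\wT}(q,hq)\le2L+2$.

\emph{Step 2. We have $d_{\wT}(q',hq')\le2D+2$.} The line $\zeta$ separates $q$
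from $q'$ in $\wT$, and its distance from each of them is at least $R-\rho-3$. So
the sheets through $q$ and $q'$ are disjoint. By Lemma \ref{lem:angle}, the
second is a normal graph over the first, with height $v(q)\le Cl^{1/2}$. Let
$q_1$ be its point above $q$. Then $d_{\wT}(q_1,q')\le1$.

Continue the graph along the geodesic of $\wT$ from $q$ to $hq$. This is possible
by \eqref{eq:harnack}, because along the geodesic
\[
 v\le Cl^{1/2}e^{C_1D}\le C_gl^{1/4}\,.
\]
We obtain a path in $\wT$, of length at most $2D$, from $q_1$ to a point $q_2$
above $hq$. Every sheet which meets one of the short normal segments of length
$v$ is transverse to it. So the number of points of $\wT$ on these segments is
constant along the geodesic. If $q_1$ is the $k$-th point of $\wT$ on the normal
ray at $q$, then $q_2$ is the $k$-th point on the normal ray at $hq$. Since $h$
preserves $\wT$ and its two sides, $q_2=hq_1$. This proves Step 2.

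\emph{Step 3.} The strip $h\wA$ is disjoint from $\wA$, so $hq$ and $hq'$ lie on
the same side of $\zeta$. Hence $\zeta$ separates either $q$ from $hq$, or $q'$
from $hq'$. Therefore $R-\rho-3\le2D+2$, which gives
$(1-5\epsilon)\log(1/l)\le C_g$.
\end{proof}

The next lemma will let us minimize area among minimal surfaces.

\begin{lemma}\label{lem:tangent}
If $l$ is smaller than a universal constant, then no stable minimal fiber of the
hyperbolic manifold $M$ is tangent to $\gamma$.
\end{lemma}

\begin{proof}
Otherwise there are examples $T_n\subset M_n$ with $l_n\to0$ and
$\theta_n/l_n\to a\ge a_*$. Normalize their lifts to be tangent to a fixed axis
at a fixed point $o$. A subsequence of the pointed planes $(\wT_n,o)$ converges
to a complete stable minimal immersed plane $Z$. Every screw motion of pitch $a$
is a limit of powers of $\tau_n$, and these preserve the embedded surface
$\wT_n$. So a sheet of $Z$ cannot cross its images under screw motions.

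Let $j$ be the normal component of the screw field on $Z$. It is a Jacobi field,
and by what we have just seen it does not change sign near $o$. Since $j(o)=0$,
the maximum principle and unique continuation give $j\equiv0$. Thus $Z$ is
generated by a geodesic of \eqref{eq:orbit} through the origin, that is, $Z$ is a
helicoid. This contradicts Theorem \ref{thm:mori}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
In all cases $\gamma$ is simple, by Lemma \ref{lem:tube}.

Suppose first that $\theta\ge4\pi l$. For $\rho\le10^{-3}$, let $T_\rho$ be the
$(\rho,\rho/2)$-minimizer. By Lemma \ref{lem:4pi}, these surfaces all lie outside
$\Nscr_{10^{-3}}$. So each is a competitor for the others, and they have the same
hyperbolic area. Any surface isotopic to $S$ in $M\setminus\gamma$ lies outside
$\Nscr_\rho$ for small $\rho$, and so has at least this area. This proves the
theorem in case (i).

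In the remaining cases we may assume $a_*\le\theta/l\le4\pi$. Choose $l_0$ so
that Lemmas \ref{lem:angle} and \ref{lem:tangent} apply and $Cl_0^{1/2}<1$.
Choose $l(g)\le l_0$ below the bound in Lemma \ref{lem:genus}. Under (ii) or
(iii), the $(\rho_*,l^{3/4})$-minimizer then misses $\{r<\rho_*\}$. Hence the set
$\mathcal M$ of minimal surfaces isotopic to $S$ in $M\setminus\gamma$ is not
empty.

Given $T'\in\mathcal M$, apply Theorem \ref{thm:exist} on the side of $T'$ which
does not contain $\gamma$. This gives a member of $\mathcal M$ of no greater
area. It is stable, even if it equals $T'$, because the first eigenfunction of
the Jacobi operator has a sign. So there is a minimizing sequence for area in
$\mathcal M$ consisting of stable surfaces $T_j$.

The $T_j$ lie in the convex core and have bounded area and curvature. A
subsequence converges smoothly to an embedded stable minimal surface $T$. The
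multiplicity is one, since $T$ is two-sided and $T_j$ is connected and embedded.
So $T$ is a fiber. It cannot meet $\gamma$ transversally, because the $T_j$ miss
$\gamma$. It cannot be tangent to $\gamma$, by Lemma \ref{lem:tangent}. Thus
$T\in\mathcal M$, and $T$ has least area in $\mathcal M$.

For the last statement, take $S$ far out in either end of $M$.
\end{proof}

\begin{corollary}\label{cor:several}
Let $\gamma_1,\dots,\gamma_n\subset M$ be distinct closed geodesics, each
satisfying {\rm(i)} or {\rm(ii)} of Theorem \ref{thm:main}. Then every fiber
disjoint from them is isotopic in their complement to a stable minimal surface.
\end{corollary}

\begin{proof}
The tubes used above are disjoint by Lemma \ref{lem:tube}. Deform the metric in
all of them at once. Lemmas \ref{lem:components}, \ref{lem:4pi},
\ref{lem:invariant} and \ref{lem:angle} use only non-positive curvature and the
geometry of one tube. So the minimizer misses every deformed region.
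\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Fix $a\in(0,a_*)$. By Lemmas \ref{lem:Psi} and \ref{lem:jacobi}, we can choose
$\rho_1>1$ so large that $\omega=\Psi_a(\rho_1)$ satisfies
\begin{equation}\label{eq:omega}
 \max\Psi_a<2\pi-\omega\,,\qquad
 \Psi_a(\rho)\ne\omega\ \text{ for }\rho\ne\rho_1\,.
\end{equation}
On the sphere at infinity write $z=e^{t+i\phi}$. Let $\Lambda$ be the ideal
boundary of $\Hcal_{a,\rho_1}$. It consists of $0$, $\infty$ and the two spirals
$\psi=\pm\omega/2$.

\begin{lemma}\label{lem:groups}
For each $g\ge2$ there are quasi-Fuchsian groups $\Gamma_n$ of genus $g$, with
limit sets $\Lambda_n$ and primitive elements $\tau_n(z)=e^{l_n+i\theta_n}z$
representing geodesics $\gamma_n$, such that:
\begin{enumerate}
\item $l_n\to0$, $\theta_n/l_n\to a$ and $\Lambda_n\to\Lambda$.
\item Let $x_n$ lie in the convex hull of $\Lambda_n$, and suppose that its
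distance from the lifts of $\gamma_n$ tends to infinity. If isometries $m_n$ take
$x_n$ to a fixed point, then a subsequence of $m_n\Lambda_n$ converges to a round
circle.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a piecewise linear function $\xi:\R\to\C$ with
\[
 \xi(\phi+2\pi)=\xi(\phi)+2\pi i\,,\qquad
 \xi(0)=-i\omega/2\,,\qquad \xi(\pi)=i\omega/2\,,
\]
such that $\xi'=i(1+ia)$ near $\pi\mathbb Z$ and
$\operatorname{Im}\xi'-a\operatorname{Re}\xi'>0$ on every linear piece. Then
\[
 F(e^{t+i\phi})=\exp\big((1+ia)t+\xi(\phi)\big)
\]
is a quasiconformal homeomorphism of the sphere taking $\R\cup\{\infty\}$ to
$\Lambda$. Its Beltrami coefficient $\mu$ is invariant under dilations. It is
supported in a set $V=\{\delta\le|\arg z|\le\pi-\delta\}$, which in each half
plane is a bounded hyperbolic neighborhood of the imaginary axis.

Take Fuchsian groups $\Gamma_n^0$ of genus $g$ in which $z\mapsto e^{s_n}z$
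represents a simple closed geodesic $\gamma_n^0$, with $s_n\to0$. By the collar
lemma, the distance between distinct lifts of $\gamma_n^0$ tends to infinity. So
for large $n$, $\mu|_V$ extends to a $\Gamma_n^0$-invariant coefficient $\mu_n$
supported in the translates of $V$, and $\mu_n\to\mu$ almost everywhere. Let
$F_n$ be the quasiconformal map with coefficient $\mu_n$ which agrees with $F$ at
$0,1,\infty$. Then $F_n\to F$ uniformly \cite{Ah}. Put
$\Gamma_n=F_n\Gamma_n^0F_n^{-1}$, so that $\Lambda_n\to\Lambda$.

In logarithmic coordinates, $F_n$ conjugates translation by $s_n$ to translation
by some number $l_n+i\theta_n$. Choose integers $k_n$ with $k_ns_n\to1$. Since
$F_n\to F$, we get $k_n(l_n+i\theta_n)\to1+ia$. This proves (i).

The $F_n$ extend to quasi-isometries of $\H^3$ with uniform constants. In (ii),
$x_n$ is therefore at bounded distance from the image of a point $y_n$ in the
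plane spanned by $\R$. The distance from $y_n$ to the lifts of $\gamma_n^0$ tends
to infinity. Let $h_n\in\mathrm{PSL}_2(\R)$ take a fixed point of that plane to
$y_n$. A subsequence of $m_nF_nh_n$ converges to a quasiconformal homeomorphism.
The coefficients of these maps eventually vanish on each compact subset of
$\C\setminus\R$. So the limit is a M\"obius transformation, and (ii) follows.
\end{proof}

Each end of $M_n=\H^3/\Gamma_n$ has an outermost minimal surface $T_n^\pm$
\cite[Theorem 1.6]{GLV}. It is a stable fiber, as one sees by minimizing area
between it and the end. The two surfaces are equal or disjoint, and the compact
region $B_n$ between them contains every closed embedded minimal surface. Let
$\wB_n\subset\H^3$ be the preimage of $B_n$. It lies in the convex hull of
$\Lambda_n$.

\begin{lemma}\label{lem:sweep}
Every accumulation point of the sets $\wB_n$ lies in $\Hcal_{a,\rho_1}$.
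\end{lemma}

\begin{proof}
Put $a_n=\theta_n/l_n$ and $\psi_n=\phi-a_nt$. We work in the solid torus
$\H^3/\langle\tau_n\rangle$, compactified by its torus at infinity. By Lemma
\ref{lem:groups}(i) and $\tau_n$-invariance, $\Lambda_n\setminus\{0,\infty\}$
lies within $o(1)$ of $\{\psi_n=\pm\omega/2\}$.

Let $\Hcal'_{a_n,\rho}$ be the rotation of $\Hcal_{a_n,\rho}$ by $\pi$ about the
axis. The two surfaces coincide when $\rho=0$. So we get one continuous family of
embedded minimal annuli by taking first $\Hcal'_{a_n,\rho}$, with $\rho$ running
from $\infty$ to $0$, and then $\Hcal_{a_n,\rho}$, with $\rho$ running from $0$
to $\infty$. Their ideal boundaries are, respectively,
\[
 \psi_n=\pm\big(\pi-\tfrac12\Psi_{a_n}(\rho)\big)
 \qquad\text{and}\qquad
 \psi_n=\pm\tfrac12\Psi_{a_n}(\rho)\,.
\]
Fix a small $\delta>0$. By \eqref{eq:omega}, for large $n$ these ideal boundaries
miss $\Lambda_n$, except possibly those of $\Hcal_{a_n,\rho}$ with
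$|\rho-\rho_1|<\delta$.

At the two ends of the family the annuli shrink to the curves $\psi_n=\pi$ and
$\psi_n=0$ at infinity, so they miss $\wB_n$. Move inward from either end. A
first contact with $\wB_n$ cannot occur at infinity. It cannot occur at a finite
point either, by the maximum principle. Hence $\wB_n$ lies between
$\Hcal_{a_n,\rho_1-\delta}$ and $\Hcal_{a_n,\rho_1+\delta}$. Let $n\to\infty$ and
then $\delta\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sharp}]
For large $n$ the geodesic $\gamma_n$ is simple, by Lemma \ref{lem:tube}. It
suffices to show that $T_n^+=T_n^-$ for large $n$. Suppose that this fails along
a subsequence.

Let $x_n\in\wT_n^+$ be arbitrary. We claim that, after passing to a subsequence
and applying isometries which bring $x_n$ into a compact set, the sets $\wB_n$
accumulate only on a surface $Z$ which is either a geodesic plane or
$\Hcal_{a,\rho_1}$. If $x_n$ stays at bounded distance from the lifts of
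$\gamma_n$, use elements of $\Gamma_n$ and Lemma \ref{lem:sweep}. Otherwise use
Lemma \ref{lem:groups}(ii), by which the convex hulls collapse to a plane. By the
curvature estimate, the pointed surfaces $(\wT_n^+,x_n)$ then converge smoothly
to $Z$.

For $x\in T_n^+$, follow the normal geodesic from $x$ into $B_n$, and let
$v_n(x)>0$ be the distance at which it first returns to $\partial B_n$. Then
$\sup v_n\to0$. Indeed, otherwise the claim would give a segment normal to $Z$
and contained in $Z$. So for large $n$, $v_n$ is locally the height function of a
neighboring sheet of $\partial\wB_n$.

Now take $x_n$ to be a maximum point of $v_n$. By \eqref{eq:harnack} and elliptic
estimates, a subsequence of $v_n/v_n(x_n)$ converges to a positive Jacobi field
$v$ on $Z$ which attains its maximum. If $Z$ is a plane, then $\Delta v=2v$,
which is impossible at a positive maximum. If $Z=\Hcal_{a,\rho_1}$, this
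contradicts Lemma \ref{lem:jacobi}.
\end{proof}

\end{document}
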